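\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\w}{wind}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\inte}{int}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\dm}{\,\mathrm dm}

\title[Hypercyclic Toeplitz operators: a direct proof]{A direct proof of the hypercyclicity criteria for Toeplitz operators with smooth symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
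Fricain, Grivaux and Ostermann have given necessary and sufficient conditions for a Toeplitz operator with a smooth symbol to be hypercyclic on $H^p$, $1<p<\infty$. Their proof goes through Yakubovich's similarity model. We give a short proof which uses no model. The density of the eigenvectors comes from Liouville's theorem, and the necessary condition from an estimate for certain rational functions. The proof applies to symbols of class $C^{1+\varepsilon}$ for every $\varepsilon>0$, whereas the original one requires $\varepsilon>\max(1/p,1-1/p)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about the dynamics of the Toeplitz operator $T_Fx=P_+(Fx)$ on the Hardy space $H^p$ of the unit disk $\D$. Here $1<p<\infty$, the symbol $F$ is a smooth function on the unit circle $\T$, and $P_+$ is the Riesz projection. We write $q$ for the exponent conjugate to $p$.

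An operator $T$ on a separable Banach space is \emph{hypercyclic} if one of its orbits $\{T^Nx\,;\,N\ge0\}$ is dense. The usual way of proving this property is the Godefroy--Shapiro Criterion \cite{GS}:

\smallskip
\emph{If the eigenvectors of $T$ with eigenvalues in $\D$ span a dense subspace, and so do those with eigenvalues in $\C\setminus\overline\D$, then $T$ is hypercyclic.}
\smallskip

The hypercyclic Toeplitz operators on $H^2$ were determined in \cite{GS} for anti-analytic symbols, and by Shkarin \cite{Sh} in the tridiagonal case. Baranov and Lishanskii \cite{BL} then treated symbols with polynomial anti-analytic part, and Abakumov, Baranov, Charpentier and Lishanskii \cite{ABCL} those with rational anti-analytic part. General smooth symbols were studied by Fricain, Grivaux and Ostermann \cite{FGO}. Their results rest on Yakubovich's theorem \cite{Y91,Y96} that $T_F^*$ is similar to a multiplication operator on a space of tuples of Smirnov functions. The $H^p$ version of that theorem is proved in the long Appendix B of \cite{FGO}, and is used again in \cite{FGOY}. Our purpose is to prove the main theorem of \cite{FGO} without it.

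Put $\Gamma=F(\T)$ and $n(\lambda)=-\w_F(\lambda)$ for $\lambda\notin\Gamma$, where $\w_F$ is the winding number. Our standing assumptions are the following.
\begin{enumerate}
\item[(H1)] $F\in C^{1+\varepsilon}(\T)$ for some $\varepsilon\in(0,1)$, and $F'$ has no zero on $\T$.
\item[(H2)] The set $\cO$ of points of $\Gamma$ with more than one preimage is finite.
\item[(H3)] $n(\lambda)\ge0$ for every $\lambda\notin\Gamma$.
\end{enumerate}
They are those of \cite{FGO}, except that $\varepsilon>\max(1/p,1/q)$ is assumed there. The points of $\Gamma\setminus\cO$ will be called \emph{regular}, and we put $\zeta=1/F^{-1}$ on $\Gamma\setminus\cO$. The spectrum of $T_F$ is $\sigma(T_F)=\Gamma\cup\{n\ge1\}$, see \cite[Th.~2.42]{BS}. Let $\cC$ be the family of connected components of $\sigma(T_F)\setminus\Gamma$. On each $\Omega\in\cC$ the function $n$ has a constant value $n(\Omega)$. Two distinct elements of $\cC$ are \emph{adjacent} if their boundaries share an arc. A component $\Omega\in\cC$ is \emph{maximal} if no adjacent component has a larger value of $n$.

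For adjacent $\Omega,\Omega'\in\cC$ with $n(\Omega)<n(\Omega')$, the following two conditions are introduced in \cite{FGO}, where the first is called (P).
\begin{enumerate}[(a)]
\item There are a point $\lambda_0\in\cO\cap\partial\Omega'$ and an open neighborhood $W$ of $\lambda_0$, with $W\cap\cO=\{\lambda_0\}$, such that:
\begin{enumerate}[(i)]
\item $W\cap\partial\Omega'\subseteq\partial\Omega$;
\item $\zeta(\lambda)$ has no limit as $\lambda\to\lambda_0$ along $\partial\Omega'$;
\item a compact simple arc $\Delta$ with $\Delta\cap\Gamma=\{\lambda_0\}$ cuts $W\cap\Omega'$ into two domains, and $\zeta$ extends from $(W\cap\partial\Omega')\setminus\{\lambda_0\}$ to a bounded analytic function on each of them.
\end{enumerate}
\item $\partial\Omega'$ is a Jordan curve of the form $F(I)$, where $I$ is a closed arc of $\T$, and $F$ extends analytically to a neighborhood of $I$.
\end{enumerate}
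As in \cite[Section 4]{FGO}, (iii) means that each of the two domains borders on an arc of $W\cap\partial\Omega'$, and that the analytic function tends to $\zeta$ at the points of $(W\cap\partial\Omega')\setminus\{\lambda_0\}$.

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $F$ satisfy \textup{(H1)}, \textup{(H2)} and \textup{(H3)}.
\begin{enumerate}[\upshape(1)]
\item If $T_F$ is hypercyclic on $H^p$, then $\T$ meets every connected component of $\inte\sigma(T_F)$.
\item If $\T$ meets every maximal component, then $T_F$ is hypercyclic on $H^p$.
\item Suppose that every pair of adjacent components $\Omega,\Omega'\in\cC$ with $n(\Omega)<n(\Omega')$ satisfies \textup{(a)} or \textup{(b)}. Then $T_F$ is hypercyclic on $H^p$ if and only if $\T$ meets every connected component of $\inte\sigma(T_F)$.
\end{enumerate}
\end{theorem}

For $\varepsilon>\max(1/p,1/q)$, these are Theorems 3.2, 5.6 and 5.14 of \cite{FGO}. They contain the five cases listed in the introduction of that paper (see Remark~\ref{cases}).

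The proof departs from \cite{FGO} at two places. First, we embed the eigenvectors in a family $e_{\lambda,j}$ indexed by \emph{all} $j\in\Z$ and \emph{all} $\lambda\notin\Gamma$. Pairing it with a functional gives analytic functions $v_j(\lambda)$, whose boundary relation on $\Gamma$ is an identity between continuous functions. If the functional annihilates the eigenvectors, then $v_0,v_1,\dots$ are successively seen to be entire, and hence zero. Second, on finite sums of eigenvectors the resolvent is a rational function of $\lambda$. One estimate for this function replaces the $H^\infty$ functional calculus in the proof of (1). We thus need neither Smirnov spaces nor quasiconformal mappings, and there is no model operator to construct and invert. We do not recover the model itself.

Several ingredients are borrowed. The construction of eigenvectors by Wiener--Hopf factorization, the splitting of the factors near $\Gamma$ and the form of the boundary relation are due to Yakubovich \cite{Y91}; see \cite[Appendix B]{FGO}. The use of Carleson's theorem after freezing a H\"older factor also comes from there. The extension of $F$ in Lemma~\ref{local} is an explicit instance of Dyn'kin's pseudoanalytic extension \cite{Dy}. The passage from one component to the next, with a quotient and Lindel\"of's theorem, follows \cite[Section 4]{FGO}. Proving completeness of eigenvectors through Liouville's theorem is an old device of spectral theory.

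Section~\ref{s2} deals with the eigenvectors and their density, and Section~\ref{s3} with assertion (1). Section~\ref{s4} compares adjacent components, and Section~\ref{s5} concludes the proof. The classical facts (R1)--(R4) that we use are stated in Appendix~\ref{app}. Throughout, $m$ is normalized Lebesgue measure on $\T$, $A(\D)$ is the disk algebra, and $C$ is a constant which may change from line to line.

\section{Eigenvectors and their behavior near the curve}\label{s2}

\subsection{Eigenvectors}
Fix $r$ with $1<r<1/(1-\varepsilon)$ and put $\alpha=1-1/r$. For $\ell\in L^r(\T)$ let
\[
Q\ell=\sum_{k<0}\frac{\widehat\ell(k)}{k}\,z^k .
\]
This function has mean zero, and $z(Q\ell)'=\ell-P_+\ell$. By M.~Riesz's theorem and H\"older's inequality, $Q$ is bounded from $L^r(\T)$ into the Banach algebra $C^\alpha(\T)$. For $\lambda\notin\Gamma$, define
\[
b_\lambda=\exp Q\Big(\frac{zF'}{F-\lambda}\Big).
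\]
The map $\lambda\mapsto b_\lambda\in C^\alpha(\T)$ is analytic, and $b_\lambda\to1$ as $\lambda\to\infty$.

Write $z^{n(\lambda)}(F-\lambda)=e^u$ with $u\in C^1(\T)$. Then $b_\lambda=e^{Q(zu')}=e^{u-P_+u}$, so that $b_\lambda^{\pm1}$ have no positive frequencies, and
\begin{equation}\label{WH}
F-\lambda=z^{-n(\lambda)}a_\lambda b_\lambda,\qquad\text{where } a_\lambda=e^{P_+u}\text{ is invertible in }A(\D).
\end{equation}
For every $j\in\Z$ and $\lambda\notin\Gamma$, put
\[
e_{\lambda,j}=\frac{z^jb_\lambda}{F-\lambda}=\frac{z^{j+n(\lambda)}}{a_\lambda}.
\]
If $j\ge-n(\lambda)$, this function lies in $A(\D)$. If $j\le-1$, then $(F-\lambda)e_{\lambda,j}$ has only negative frequencies. Therefore
\begin{equation}\label{eig}
T_Fe_{\lambda,j}=\lambda e_{\lambda,j}\qquad\text{for }-n(\lambda)\le j\le-1 .
\end{equation}
We denote by $E\subseteq A(\D)$ the linear span of the eigenvectors \eqref{eig}.

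\subsection{The factor $b_\lambda$ near the curve}
The next lemma isolates the singular part of $b_\lambda$.

\begin{lemma}\label{local}
Let $\lambda_0\in\Gamma$ have preimages $\tau_1,\dots,\tau_s$. There are an open neighborhood $V$ of $\lambda_0$ and open bi-Lipschitz maps $d_1,\dots,d_s\colon V\to\C\setminus\{0\}$, with $d_k(\lambda_0)=\tau_k$ and with ranges at positive distance from each other, for which the following holds. Put $K(\lambda)=\{k\,;\,|d_k(\lambda)|<1\}$.
\begin{enumerate}[\upshape(1)]
\item $|F(z)-\lambda|$ is comparable to $\prod_k|z-d_k(\lambda)|$, uniformly for $z\in\T$ and $\lambda\in V$.
\item There is a continuous map $\lambda\mapsto\beta_\lambda$ from the whole of $V$ into $C^\alpha(\T)$, with $\beta_\lambda$ and $1/\beta_\lambda$ bounded in $C^\alpha(\T)$, such that
\[
b_\lambda=\beta_\lambda\prod_{k\in K(\lambda)}\Big(1-\frac{d_k(\lambda)}z\Big)\qquad\text{for }\lambda\in V\setminus\Gamma.
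\]
\item $n(\lambda)+\card K(\lambda)$ is constant on $V\setminus\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $F$ to $\C\setminus\{0\}$ by the formula
\[
F(e^{i(\theta+iy)})=F(e^{i\theta})+i\big(F(e^{i(\theta+y)})-F(e^{i\theta})\big).
\]
This extension is locally $C^{1+\varepsilon}$, and $\partial_yF=i\,\partial_\theta F$ when $y=0$. So its differential at $z\in\T$ is multiplication by $F'(z)$, and
\begin{equation}\label{taylor}
|F(w)-F(z)-F'(z)(w-z)|\le C|w-z|^{1+\varepsilon}\qquad\text{for $z\in\T$ and $w$ near $\T$.}
\end{equation}
By the inverse function theorem, $F$ is open and bi-Lipschitz on small disjoint open disks $U_k$ centered at the $\tau_k$, which we take with disjoint closures. Choose $V$ so small that $\overline V$ lies in every $F(U_k)$ and misses $F(\T\setminus\bigcup U_k)$. Let $d_k\colon V\to U_k$ be the inverse of $F$. For $z\in\T\cap U_k$, the quantity $|F(z)-\lambda|$ is comparable to $|z-d_k(\lambda)|$. For $z\in\T\setminus U_k$, the quantity $|z-d_k(\lambda)|$ is bounded below, and so is $|F(z)-\lambda|$ if $z$ lies in no $U_k$. This proves (1).

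For $\lambda\in V$, consider the function defined almost everywhere on $\T$ by
\[
\ell_\lambda(z)=\frac{zF'(z)}{F(z)-\lambda}-\sum_{k}\frac z{z-d_k(\lambda)}.
\]
If $z\in\T\cap U_k$ and $w=d_k(\lambda)$, then \eqref{taylor} gives
\[
\Big|\frac{F'(z)}{F(z)-\lambda}-\frac1{z-w}\Big|=\frac{|F(w)-F(z)-F'(z)(w-z)|}{|F(z)-\lambda|\,|z-w|}\le C|z-w|^{\varepsilon-1}.
\]
Hence $|\ell_\lambda(z)|\le C\sum_k|z-d_k(\lambda)|^{\varepsilon-1}$ on $\T$, and the functions $\ell_\lambda$ are bounded in $L^{r_1}$ for some $r_1>r$. Moreover $\ell_\lambda\to\ell_{\lambda_1}$ almost everywhere as $\lambda\to\lambda_1\in V$. By Vitali's theorem, $\lambda\mapsto\ell_\lambda$ is continuous from $V$ into $L^r$.

If $|w|<1$, the function $z/(z-w)$ has mean $1$ and its image under $Q$ is $\log(1-w/z)$. If $|w|>1$, its mean and its image are both $0$. So (2) holds with $\beta_\lambda=\exp Q\ell_\lambda$. Finally, the continuous function $\lambda\mapsto-\int\ell_\lambda\dm$ is equal to the integer $n(\lambda)+\card K(\lambda)$ on the dense set $V\setminus\Gamma$. Taking $V$ connected, we get (3).
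\end{proof}

Since $\Gamma$ is compact, it follows that $n$ is bounded and that $\sup_{\lambda\notin\Gamma}\|b_\lambda\|_\infty<\infty$.

Suppose now that $\lambda_0$ is regular, so that $s=1$. We write $d=d_1$, and shrink $V$ so that $d(V)$ is a small disk. By (1), $V\cap\Gamma$ is the arc $\{|d|=1\}$, and $\zeta=1/d$ on it. It separates $V$ into the two domains
\[
V^{ext}=\{|d|<1\}\qquad\text{and}\qquad V^{int}=\{|d|>1\}.
\]
By (3), $n(V^{int})=n(V^{ext})+1$. In particular $n(V^{int})\ge1$, by (H3). We keep this notation at every regular point.

\subsection{The boundary relation}
Given $g\in L^q(\T)$, define analytic functions on $\C\setminus\Gamma$ by
\[
v_j(\lambda)=\int_\T e_{\lambda,j}\,g\dm,\qquad j\in\Z .
\]
As the $b_\lambda$ are uniformly bounded,
\begin{equation}\label{bound}
|v_j(\lambda)|\le C\int_\T\frac{|g|}{|F-\lambda|}\dm\qquad\text{for every }\lambda\notin\Gamma.
\end{equation}

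\begin{lemma}\label{jump}
At a regular point, there is for each $j\in\Z$ a continuous function $w_j$ on $V$ such that
\[
v_j=w_j\ \text{ on }V^{ext}\qquad\text{and}\qquad v_j-d\,v_{j-1}=w_j\ \text{ on }V^{int}.
\]
\end{lemma}

\begin{proof}
Put
\[
w_j(\lambda)=\int_\T z^{j-1}\beta_\lambda(z)\,\frac{z-d(\lambda)}{F(z)-\lambda}\,g(z)\dm(z).
\]
By Lemma~\ref{local} the integrand is at most $C|g|$, so $w_j$ is continuous by dominated convergence. The two identities hold because $b_\lambda=\beta_\lambda\cdot(z-d(\lambda))/z$ on $V^{ext}$, while $b_\lambda=\beta_\lambda$ on $V^{int}$.
\end{proof}

\subsection{Density of the eigenvectors}

\begin{definition}
A component $\Omega\in\cC$ is \emph{null} (for $g$) if $v_j\equiv0$ on $\Omega$ whenever $-n(\Omega)\le j\le-1$.
\end{definition}

\begin{proposition}\label{dense}
If every $\Omega\in\cC$ is null, then $\int xg\dm=0$ for every $x\in H^p$. Consequently, $E$ is dense in $H^p$.
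\end{proposition}

\begin{proof}
We show by induction that $v_j\equiv0$ on $\C\setminus\Gamma$ for every $j\ge0$. At step $j$ we know that $v_{j-1}$ vanishes on the set $\{n\ge1\}$; for $j=0$ this is part of the hypothesis. That set contains $V^{int}$ at every regular point. So $v_j=w_j$ on both sides of the curve, and $v_j$ extends analytically to $\C\setminus\cO$ by (R1).

Let $\lambda_0\in\cO$, and let $B_t$ be the disk of center $\lambda_0$ and small radius $t$. The area integral $\int_{B_t}|F(z)-\lambda|^{-1}\,\mathrm dA(\lambda)$ is at most $2\pi t$, and it is $O(t^2)$ for each $z$ with $F(z)\ne\lambda_0$. By \eqref{bound} and dominated convergence, $\int_{B_t}|v_j|\,\mathrm dA=o(t)$. Let $c$ be a Laurent coefficient of $v_j$ at $\lambda_0$ of negative index. Then $2\pi|c|\le\int_{\partial B_\rho}|v_j|\,|\mathrm d\lambda|$ for small $\rho$, and integration over $0<\rho<t$ gives $2\pi|c|t=o(t)$. Thus $c=0$.

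So $v_j$ is entire. It tends to $0$ at infinity by \eqref{bound}, hence $v_j\equiv0$. This completes the induction, and
\[
\int_\T z^jg\dm=-\lim_{\lambda\to\infty}\lambda v_j(\lambda)=0\qquad\text{for every }j\ge0 .
\]
The first assertion follows, and the second one is then given by the Hahn--Banach theorem.
\end{proof}

\section{The necessary condition}\label{s3}

Let $O$ be a connected component of $\inte\sigma(T_F)$. Then $\partial O\subseteq\partial\sigma(T_F)\subseteq\Gamma$. At a regular point of $\partial O$ we must have $n(V^{ext})=0$, and hence $O\cap V=V^{int}$. So $O$ is bounded by finitely many $C^1$ arcs and lies on one side only of each of them. The residue theorem therefore applies to $O$.

Every $x\in E$ is in a unique way a finite sum $x=\sum_\mu x_\mu$, where $\mu\in\{n\ge1\}$, $x_\mu\in E$ and $T_Fx_\mu=\mu x_\mu$. We attach to $x$ the rational function
\[
\rho_x(\lambda)=\sum_\mu\frac{x_\mu(0)}{\mu-\lambda},
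\]
which has no pole on $\Gamma$.

\begin{lemma}\label{estimate}
There is a constant $C$ such that $\int_{\partial O}|\rho_x|\,|\mathrm d\lambda|\le C\|x\|_1$ for every $x\in E$.
\end{lemma}

\begin{proof}
By compactness, it is enough to bound the integral over $V\cap\partial O$, with $V$ as in Lemma~\ref{local}. Let $\lambda\in V\setminus\sigma(T_F)$, so that $F-\lambda=a_\lambda b_\lambda$. The function $(F-\lambda)x_\mu-(\mu-\lambda)x_\mu$ has only negative frequencies. Dividing it by $b_\lambda$ and integrating, we get $a_\lambda(0)x_\mu(0)=(\mu-\lambda)\int x_\mu b_\lambda^{-1}\dm$. Hence
\begin{equation}\label{rho}
\rho_x(\lambda)=\frac1{a_\lambda(0)}\int_\T\frac{x(z)}{\beta_\lambda(z)}\prod_{k\in K(\lambda)}\frac z{z-d_k(\lambda)}\dm(z).
\end{equation}
Here $|a_\lambda(0)|=\exp\int\log|F-\lambda|\dm$ is bounded below, by Lemma~\ref{local}(1) and the inequality $\int\log|z-w|\dm(z)\ge0$. If $K(\lambda)\neq\varnothing$, the product in \eqref{rho} equals
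\[
\sum_{k\in K(\lambda)}\frac{c_kz}{z-d_k},\qquad\text{where }\ c_k=\prod_{l\in K(\lambda)\setminus\{k\}}\frac{d_k}{d_k-d_l}\ \text{ is bounded.}
\]
For $0<|w|<1$ we have $\int x(z)\frac z{z-w}\dm=x(w)$, and also $|z-w/|w||\le2|z-w|$ on $\T$. Comparing $1/\beta_\lambda(z)$ with $1/\beta_\lambda(w/|w|)$, we obtain
\[
\Big|\int_\T\frac{x(z)}{\beta_\lambda(z)}\,\frac z{z-w}\dm\Big|\le CX(w),\quad\text{where}\quad X(w)=|x(w)|+\int_\T\frac{|x(z)|}{|z-w|^{1-\alpha}}\dm .
\]
It follows that
\begin{equation}\label{pointwise}
|\rho_x(\lambda)|\le C\|x\|_1+C\sum_{k\,:\,|d_k(\lambda)|\le1}X(d_k(\lambda)).
\end{equation}
Since $x\in A(\D)$, the function $X$ is continuous on $\overline\D$. Every point of $\partial O$ is a limit of points outside the spectrum, so \eqref{pointwise} remains true for $\lambda\in V\cap\partial O$.

Let $\nu_k$ be the image under $d_k$ of arc length on $\{\lambda\in V\cap\partial O\,;\,|d_k(\lambda)|\le1\}$. The curve $\Gamma$ is a finite union of bi-Lipschitz arcs, and $d_k$ is bi-Lipschitz. So $\nu_k$ gives mass at most $Ct$ to any disk of radius $t$. This implies $\int|z-w|^{\alpha-1}\,\mathrm d\nu_k(w)\le C$ for $z\in\T$, and also $\int|x|\,\mathrm d\nu_k\le C\|x\|_1$ by (R2). Thus $\int X\,\mathrm d\nu_k\le C\|x\|_1$, and it remains to integrate \eqref{pointwise}.
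\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
Suppose that $O$ misses $\T$, so that $O\subseteq\D$ or $O\subseteq\C\setminus\overline\D$. Let $N\ge0$ in the first case and $N\le0$ in the second. Then $|\lambda^N|\le1$ on $\overline O$, and the residue theorem and Lemma~\ref{estimate} give
\begin{equation}\label{res}
\Big|\sum_{\mu\in O}\mu^Nx_\mu(0)\Big|=\frac1{2\pi}\Big|\int_{\partial O}\lambda^N\rho_x(\lambda)\,\mathrm d\lambda\Big|\le C\|x\|_p\qquad\text{for }x\in E.
\end{equation}
By the case $N=0$ and Proposition~\ref{dense}, $\Lambda(x)=\sum_{\mu\in O}x_\mu(0)$ extends to a bounded functional on $H^p$. It is not zero, since $\Lambda(1/a_\mu)=1/a_\mu(0)$ for $\mu\in O\setminus\Gamma$.

If $O\subseteq\D$, then \eqref{res} says that $|\Lambda(T_F^Nx)|\le C\|x\|_p$ for $N\ge0$ and $x\in E$. This extends to all $x\in H^p$, so no orbit is dense.

If $O\subseteq\C\setminus\overline\D$, take $N\ge0$ and apply \eqref{res} to $T_F^Nx$ with exponent $-N$. We get $|\Lambda(x)|\le C\|T_F^Nx\|_p$ on $E$, hence on $H^p$. So $\Lambda$ vanishes at every vector with a dense orbit. All the points of a dense orbit are such vectors and $\Lambda\neq0$, so again no orbit is dense.
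\end{proof}

\section{Crossing the curve}\label{s4}

In this section $g\in L^q(\T)$ is fixed, and $\Omega,\Omega'\in\cC$ are adjacent with $n(\Omega)<n(\Omega')$. At every regular point of $\partial\Omega\cap\partial\Omega'$ we have $V^{ext}\subseteq\Omega$ and $V^{int}\subseteq\Omega'$. In particular $n(\Omega')=n(\Omega)+1$. We write $J=\{-n(\Omega),\dots,-1\}$, which is not empty.

\subsection{Towards the exterior side}

\begin{proposition}\label{out}
If $\Omega'$ is null, then $\Omega$ is null.
\end{proposition}

\begin{proof}
For $j\in J$, both $v_j$ and $v_{j-1}$ vanish on $\Omega'$. By Lemma~\ref{jump}, $w_j=0$ on $V^{int}$, and so $v_j$ tends to $0$ as we approach $V\cap\Gamma$ from $V^{ext}$. By (R1), $v_j\equiv0$ on $\Omega$.
\end{proof}

\subsection{Towards the interior side}
The converse can fail only if the analytic extensions of $\zeta$ fit together in $\Omega'$.

\begin{lemma}\label{quotient}
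Suppose that $\Omega$ is null and $\Omega'$ is not. Then there is a meromorphic function $M$ on $\Omega'$ with the following property. If $V$ is a small neighborhood of a regular point of $\partial\Omega\cap\partial\Omega'$, and if $\xi$ is analytic on $V^{int}$ and tends to $\zeta$ on $V\cap\Gamma$, then $M=\xi$ on $V^{int}$.
\end{lemma}

\begin{proof}
For $j\in J$ we have $w_j=0$ on $V^{ext}$, hence on $V\cap\Gamma$. If $v_j\equiv0$ on $\Omega'$, then $v_{j-1}=-w_j/d$ tends to $0$ on $V\cap\Gamma$, and so $v_{j-1}\equiv0$ on $\Omega'$ by (R1). As $\Omega'$ is not null, there must be some $j\in J$ with $v_j\not\equiv0$ on $\Omega'$. We put $M=v_{j-1}/v_j$.

Let $V$ and $\xi$ be as in the statement. On $V^{int}$,
\begin{equation}\label{xi}
\xi v_j-v_{j-1}=\frac{w_j}d+\Big(\xi-\frac1d\Big)v_j .
\end{equation}
Write $\delta=\dist(\lambda,\Gamma)$, for $\lambda$ near the given regular point. By \eqref{bound}, H\"older's inequality and Lemma~\ref{local}(1),
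\[
|v_j(\lambda)|\le C\,\|(z-d(\lambda))^{-1}\|_p\le C\delta^{-1/q}.
\]
Fix $\kappa\in(1/q,1)$. As $\zeta$ is Lipschitz on $V\cap\Gamma$, (R3) shows that $\xi-1/d$ is locally $\kappa$-H\"older up to this arc, on which it vanishes. So $|\xi-1/d|\le C\delta^\kappa$. Thus the analytic function \eqref{xi} tends to $0$ along an arc of $\Gamma$, and it vanishes identically by (R1).
\end{proof}

\begin{proposition}\label{in}
If $\Omega$ is null and the pair $(\Omega,\Omega')$ satisfies \textup{(a)} or \textup{(b)}, then $\Omega'$ is null.
\end{proposition}

\begin{proof}
Suppose not, and let $M$ be given by Lemma~\ref{quotient}.

\smallskip
\emph{Case \textup{(a)}.} By (i) and the identity theorem, $M$ coincides with the extension of $\zeta$ on each of the two domains in (iii). So $M$ is bounded and analytic on $W\cap\Omega'$, and it tends to $\zeta$ on $(W\cap\partial\Omega')\setminus\{\lambda_0\}$.

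The curve $\Gamma$ cuts a small disk centered at $\lambda_0$ into finitely many sectors, which are Jordan domains. Exactly one of them lies in $\Omega'$. Indeed, if there were two, a Jordan curve in $\Omega'\cup\{\lambda_0\}$ running through both would separate the two sides of the first one. This is impossible, since both sides lie in $\partial\Omega$ and $\Omega$ is connected. Along each side of this single sector, $\zeta$ tends at $\lambda_0$ to the reciprocal of a preimage of $\lambda_0$. The two limits differ by (ii), which contradicts (R4).

\smallskip
\emph{Case \textup{(b)}.} Now $\Omega'$ is a Jordan domain, and $I\ne\T$ since $\Omega'$ is not the only element of $\cC$. The map $F\colon I\to\partial\Omega'$ is onto and locally injective, so by (H2) it runs exactly once around $\partial\Omega'$. Hence the endpoints $\tau'\ne\tau''$ of $I$ have the same image $\lambda_0$.

For $\tau\in I$, let $\xi_\tau$ be the reciprocal of the local inverse at $\tau$ of the analytic extension of $F$. It is analytic near $F(\tau)$, where it takes the value $1/\tau$. Let $I_0$ be the set of those $\tau\in I$ for which $M=\xi_\tau$ at all points of $\Omega'$ close to $F(\tau)$. By Lemma~\ref{quotient}, $I_0\ne\varnothing$. Each boundary point of a Jordan domain has arbitrarily small neighborhoods whose intersection with the domain is connected. By the identity theorem, $I_0$ is therefore open and closed in $I$. So $I_0=I$, and $M$ tends at $\lambda_0$ both to $1/\tau'$ and to $1/\tau''$, which is absurd.
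\end{proof}

\section{The sufficient conditions}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}\,(2) and (3)]
Necessity in (3) is assertion (1). For sufficiency, let $S$ be either $\D$ or $\C\setminus\overline\D$. Let $g\in L^q(\T)$ annihilate every eigenvector of $T_F$ whose eigenvalue lies in $S$. By \eqref{eig} and the identity theorem, each $\Omega\in\cC$ which meets $S$ is null. It is enough to show that all components are null. Indeed, Proposition~\ref{dense} and the Hahn--Banach theorem then give the hypotheses of the Godefroy--Shapiro Criterion.

In the situation of (2), each maximal component is open and meets $\T$, so it meets $S$ and is null. Since $n$ is bounded, any other component is joined to a maximal one by a chain of adjacent components along which $n$ increases. It is null by Proposition~\ref{out}.

In the situation of (3), let $O$ be a component of $\inte\sigma(T_F)$. As $O$ meets $\T$, the open set $O\cap S$ is not empty, and so some $\Omega\subseteq O$ is null. Each point of $O\setminus\cO$ has a neighborhood which meets either a single element of $\cC$, or exactly two adjacent ones. By Propositions~\ref{out} and~\ref{in}, adjacent components are null simultaneously. Since $O\setminus\cO$ is connected, every element of $\cC$ contained in $O$ is null. This holds for every $O$, and the proof is complete.
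\end{proof}

\begin{remark}\label{cases}
Cases 1 and 4 of the introduction of \cite{FGO} are covered by (2). In Cases 2 and 3 there are no adjacent components, so (3) applies. The elements of $\cC$ are then the sets $O\setminus\cO$, and $\T$ meets $O\setminus\cO$ if and only if it meets $O$. In Case 5, condition (iii) is replaced by the assumption that $\T$ is a finite union of closed arcs, on each of which $F$ has an analytic extension. Then $\zeta$ extends analytically to a neighborhood of $\lambda_0$ from each side of the sector found in the proof of Proposition~\ref{in}. So (iii) holds for a small disk $W$ and an arc $\Delta$ issuing from $\lambda_0$ across this sector, and (3) applies again.
\end{remark}

\appendix
\section{Classical results used}\label{app}

\begin{enumerate}
\item[(R1)] \emph{Painlev\'e's theorem.} A function which is continuous on an open set, and analytic off a $C^1$ arc, is analytic on that set. In particular, an analytic function on one side of such an arc which tends to $0$ on the arc vanishes identically: extend it by $0$ to the other side.

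\smallskip
\item[(R2)] \emph{Carleson's theorem} \cite[Ch.~II, Th.~3.9]{Ga}. If a positive measure $\nu$ on $\overline\D$ gives mass at most $C_0t$ to every disk of radius $t$, then $\int|x|\,\mathrm d\nu\le CC_0\|x\|_1$ for $x\in A(\D)$. (The part of $\nu$ carried by $\T$ has bounded density.)

\smallskip
\item[(R3)] \emph{The Plemelj--Privalov theorem} \cite[Ch.~2]{Mu}. Let $\varphi$ be a Lipschitz function on a $C^1$ arc $\gamma$. Away from the endpoints, the Cauchy integral of $\varphi$ is H\"older of every order $\kappa<1$ up to $\gamma$ on each side, and its jump across $\gamma$ is $\varphi$. Consequently, an analytic function on one side of $\gamma$ which tends to $\varphi$ on $\gamma$ is locally $\kappa$-H\"older up to $\gamma$. Indeed, once extended by $0$, it differs from this Cauchy integral (for a suitable orientation of $\gamma$) by a function which is analytic across $\gamma$, by (R1).

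\smallskip
\item[(R4)] \emph{Lindel\"of's theorem} \cite[Ch.~II]{Ga}. Let $G$ be a Jordan domain and $\lambda_0\in\partial G$. Let $M$ be bounded and analytic on $G$, and continuous on $\overline G\setminus\{\lambda_0\}$. If $M$ has a limit at $\lambda_0$ along each of the two arcs of $\partial G$ ending there, then the two limits are equal.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABCL} E. Abakumov, A. Baranov, S. Charpentier and A. Lishanskii, \emph{New classes of hypercyclic Toeplitz operators}, Bull. Sci. Math. \textbf{168} (2021); arXiv:2005.09557.

\bibitem{BL} A. Baranov and A. Lishanskii, \emph{Hypercyclic Toeplitz operators}, Results Math. \textbf{70} (2016), 337--347.

\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz operators}, Springer, 1990.

\bibitem{Dy} E. M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. \textbf{60} (1993), 45--70.

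\bibitem{FGO} E. Fricain, S. Grivaux and M. Ostermann, \emph{Hypercyclicity of Toeplitz operators with smooth symbols}, arXiv:2502.03303.

\bibitem{FGOY} E. Fricain, S. Grivaux, M. Ostermann and D. Yakubovich, \emph{Embedding of Toeplitz operators with smooth symbols into strongly continuous semigroups}, arXiv:2601.04146.

\bibitem{Ga} J. B. Garnett, \emph{Bounded analytic functions}, revised first edition, Springer, 2007.

\bibitem{GS} G. Godefroy and J. H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. \textbf{98} (1991), 229--269.

\bibitem{Mu} N. I. Muskhelishvili, \emph{Singular integral equations}, Noordhoff, 1953.

\bibitem{Sh} S. Shkarin, \emph{Orbits of coanalytic Toeplitz operators and weak hypercyclicity}, preprint, 2012.

\bibitem{Y91} D. V. Yakubovich, \emph{On the spectral theory of Toeplitz operators with a smooth symbol}, Algebra i Analiz \textbf{3} (1991), no.~4, 208--226; St. Petersburg Math. J. \textbf{3} (1992), 903--921.

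\bibitem{Y96} D. V. Yakubovich, \emph{Dual piecewise analytic bundle shift models of linear operators}, J. Funct. Anal. \textbf{136} (1996), 294--330.

\end{thebibliography}

\end{document}
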